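# The LS-category of polyhedral products beyond the flag case

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a simplicial complex on a finite set $V$, without ghost vertices. Write $K_J$ for the full subcomplex on $J\subset V$, and $L=K^{\mathrm f}$ for the flag complex with the same 1-skeleton as $K$. For nonempty CW complexes $A_i$, put
$$(\underline{CA},\underline A)^K=\bigcup_{\sigma\in K}\ \prod_{i\in\sigma}CA_i\times\prod_{i\notin\sigma}A_i ,$$
with the compactly generated topology. Taking $A_i=S^1$ gives the moment-angle complex $\mathcal Z_K$, and $A_i=S^0$ gives $\mathcal R_K$. We normalise $\operatorname{cat}(\mathrm{pt})=0$. Set
$$r(K)=\max\{n\ge0:\ \widetilde H^{n-1}(K_J;\mathbb Z)\ne0\text{ for some }J\subset V\}.$$
By Hochster's formula, this is the maximum over all fields of the regularity of the Stanley–Reisner ring.

### Previous results

Vylegzhanin [V, Theorem 1.3] proved that
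$$\operatorname{cat}\mathcal Z_K=\operatorname{cat}\mathcal R_K=r(K)\quad\text{if $K$ is flag.}\tag{1}$$
For general $K$ he proved $\operatorname{cat}\mathcal Z_K\ge r(L)-\nu(K)$. Here $\nu(K)$ is the least $\nu$ such that deleting $\nu$ or more vertices from a face of $L$ always leaves a face of $K$. He also treated skeleta of flag complexes $L$ with $r(L)=\dim L+1$, and asked whether $\operatorname{cat}\mathcal Z_K$ equals the cup-length for all flag $K$.

Beben and Grbić [BG] proved $\operatorname{cat}\mathcal Z_K\le\operatorname{cat}\mathcal R_K$, and $\operatorname{cat}\mathcal Z_K\le(1+\dim K)/l$ for $l$-neighbourly $K$. They computed the category for triangulated spheres of dimension at most 2 and certain spheres built from them. They note that many of their results extend to $(CA,A)^K$.

Later work such as [SV] treats loop homology beyond the flag case. I know of no later improvement of (1), and of no answer to the cup-length question.

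### New results

A *diagram* $M$ on $K$ is a contravariant functor from the poset of faces, including $\varnothing$, to abelian groups. Put $H^n(K;M)=\operatorname{Ext}^n(\mathbb Z,M)$, where $\mathbb Z$ is the constant diagram. Section 2 gives a finite cochain complex for these groups. Define
$$\rho(K)=\max\{n:\ H^n(L;M)\to H^n(K;M)\text{ is nonzero for some diagram $M$ on }L\}.$$
We will see that, for any abelian group $G$,
$$\widetilde H^{n-1}(L_J;G)\to\widetilde H^{n-1}(K_J;G)\text{ nonzero}\ \Longrightarrow\ \rho(K)\ge n.\tag{2}$$

**Theorem A.** *Let $K$ be any simplicial complex. Let $Z=(\underline{CA},\underline A)^K$, where each $\widetilde H_*(A_i;\mathbb Z)$ has a direct summand $\mathbb Z$. Put $r=r(K)$ and $s=\min\{r(K),r(L)\}$. Choose $q\ge1$ with $\operatorname{sk}_qK=\operatorname{sk}_qL$; the choice $q=1$ is always allowed.*

1. *We have*
$$\rho(K)\ \le\ \operatorname{cat}Z\ \le\ s+\Big\lfloor\frac{r-s}{q+1}\Big\rfloor\ \le\ r.$$
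2. *$\operatorname{cat}Z=r$ if and only if $\rho(K)=r$. Hence $\operatorname{cat}Z=\rho(K)$ whenever $\rho(K)\ge r-1$.*
3. *If $K$ is flag, then $\operatorname{cat}Z=r$.*

So (1) extends to all these polyhedral products, and part 2 determines exactly the complexes for which it holds. The lower bound is always at least Vylegzhanin's (Section 2). The upper bound is attained by the join of $s$ copies of $S^0$ and $t$ copies of $\partial\Delta^{q+1}$, for which $\mathcal Z_K$ is a product of $s+t$ spheres.

**Corollary.** *Let the $A_i$ be as in Theorem A.*

1. *Let $K$ triangulate a closed connected $d$-manifold, $d\ge1$. Then $\operatorname{cat}Z=d+1$ if and only if the fundamental class of $K$ is nonzero in $H_d(L)$. The coefficients are $\mathbb Z$ if $K$ is orientable and $\mathbb Z/2$ otherwise.*
2. *Let $L$ be any flag complex other than a simplex, and let $K=\operatorname{sk}_jL$ with $j\ge1$. Then $\operatorname{cat}Z=\min\{j+1,r(L)\}$.*

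**Theorem B.** *For any $K$ and any subtorus $H\subset(S^1)^V$ acting freely on $\mathcal Z_K$,*
$$\operatorname{cat}\mathcal Z_K\le\operatorname{cat}(\mathcal Z_K/H)\le r(K).$$
*In particular, if $K$ is flag, then every such quotient has category $r(K)$.*

By the quotient construction [BP, Chapter 5], a smooth toric variety whose ray generators span the lattice is homotopy equivalent to such a quotient. Theorem B therefore computes its category whenever the fan is flag, complete or not.

**Theorem C.** *For every $n\ge7$ there is a flag complex $K$ with $\operatorname{cat}\mathcal Z_K=n$ such that $\mathcal Z_K$ has cup-length less than $n$ over every commutative ring. For every $t\ge 1$ there is a flag complex with category $7t$ and cup-length at most $6t$ over every field.*

This answers Vylegzhanin's question negatively. The proofs do not use (1). When $\rho(K)\le r(K)-2$, Theorem A in general gives only bounds.

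**Sources of the methods.** Lowering the dimension of a chamber with mirrors is an idea of Bestvina [Be]. The upper bound is modelled on Dranishnikov's inequality $\operatorname{cat}X\le(\operatorname{cd}\pi_1X+\dim X)/2$ [D]. Here $L$ plays the role of $B\pi_1$, although $Z$ is usually simply connected. The lower bound combines an analogue of the Berstein class with a ghost lemma (compare [CLOT], [Ch]).

## 2. Cohomology of diagrams

Let
$$C=C_K=\{x\in[0,1]^V:\operatorname{supp}x\in K\}.$$
Its open cubes are indexed by pairs $(\sigma,\tau)$ of disjoint sets with $\sigma\cup\tau\in K$. The coordinates in $\sigma$ lie in $(0,1)$, those in $\tau$ equal 1, and the rest equal 0. For $\tau\in K$, the subcomplex
$$C(\tau)=\{x\in C:x_i=1\text{ for all }i\in\tau\}$$
is star-shaped about the indicator vector $1_\tau$.

Hence the cellular chain groups $P_n(\tau)=C_n(C(\tau))$ resolve the constant diagram. Each $P_n$ is a sum of representable diagrams, one for each $n$-cube, so it is projective. Thus $H^*(K;M)$ is computed by the complex $C^*(K;M)$ of cochains $f$ with $f(\sigma,\tau)\in M(\tau)$ and
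$$(\delta f)(\sigma,\tau)=\sum_{i\in\sigma}\pm\big(f(\sigma\setminus i,\tau\cup i)|_\tau-f(\sigma\setminus i,\tau)\big).\tag{3}$$
The signs are the usual cubical ones, and $|_\tau$ denotes the structure map of $M$.

For an abelian group $G$, let $G_J$ be the subdiagram of the constant diagram $G$ which equals $G$ on faces disjoint from $J$ and is 0 elsewhere.

**Lemma 1.**

(a) *$H^n(K;G_J)\cong\widetilde H^{n-1}(K_J;G)$, naturally in $K$.*

(b) *For every vertex $v$, we have $r(\operatorname{lk}v)\le r(K)\le\max\{r(K_{V\setminus v}),\,1+r(\operatorname{lk}v)\}$.*

(c) *$H^n(K;M)=0$ for all $n>r(K)$ and all $M$.*

*Proof.* (a) The left side is $H^n(C,\bigcup_{j\in J}C(j);G)$, and $C$ is contractible. Shrinking the coordinates outside $J$ deforms the union onto $\{x\in C_{K_J}:\max x_j=1\}\cong|K_J|$.

(b) Put $\Lambda=\operatorname{lk}v$. For $v\notin J$, use the exact sequence
$$\widetilde H^{j-1}(\Lambda_J)\to\widetilde H^j(K_{J\cup v})\to\widetilde H^j(K_J)\to\widetilde H^j(\Lambda_J)\to\widetilde H^{j+1}(K_{J\cup v}).$$

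(c) The diagram $M$ has a finite filtration whose quotients are each concentrated at one face $\tau$. For such a quotient, with value $G$, formula (3) gives $H^n=\widetilde H^{n-1}(\operatorname{lk}\tau;G)$. This vanishes for $n>r(K)$, by (b) and universal coefficients. ∎

This proves (2) and $\rho(K)\le\min\{r(K),r(L)\}$. It also shows that $\rho(K)=r(K)$ for flag $K$.

Let us check that $\rho(K)\ge r(L)-\nu$, where $\nu=\nu(K)$. We may assume $\nu<r(L)$. Pass to a minimal full subcomplex of $L$ with the same value of $r$, and then to a vertex link. The link is again full in $L$, and by (b) the value of $r$ drops by at most one. After $\nu$ steps we obtain $L_J\subset\operatorname{lk}_L\tau$ with $|\tau|=\nu$ and $r(L_J)\ge r(L)-\nu$. By the definition of $\nu$ we have $L_J=K_J$, so (2) applies.

## 3. The upper bounds

In this section the $A_i$ are arbitrary pointed CW complexes.

A *marked space* is a space $Q$ with subspaces $Q(\tau)$, $\tau\in K$, such that $Q(\varnothing)=Q$ and $Q(\sigma)\subset Q(\tau)$ for $\tau\subset\sigma$. *Marked* maps and homotopies preserve these subspaces. Subspaces, products and joins are marked by performing the construction for each $\tau$.

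A *labelled complex* is a finite regular CW complex whose cells are labelled by faces of $K$, the label of a cell being contained in the labels of its boundary cells. It is marked by letting $Q(\tau)$ be the union of the cells whose labels contain $\tau$. For example, we give the cube $(\sigma,\tau)$ of $C$ the label $\tau$. Subdivisions inherit labels.

Marked maps and homotopies out of a labelled complex are built cell by cell. A cell labelled $\tau$ must be sent into the subspace of the target indexed by $\tau$, where its boundary already lies. So ordinary obstruction theory applies. If all $Q(\tau)$ are simply connected, the obstructions to a marked map $C\to Q$ lie in $H^{j+1}(K;\pi_jQ(-))$.

**Lemma 2.** *Suppose that every $Q(\tau)$ is nonempty and $(n-1)$-connected. A marked map $C\to Q$ exists in each of the following cases:*

(a) *$n=1$ and $K$ is the clique complex of a chordal graph;*

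(b) *$r(K)\le n$;*

(c) *$n\ge2$, $r(K)=n+1>\rho(K)$, and the marking of $Q$ extends to $L$ with the same connectivity.*

*Proof.* (a) The maximal cliques of a chordal graph are the vertices of a tree in which the cliques containing any given vertex span a subtree [G]. Label the vertices of this tree $\mathcal T$ by themselves and its edges by intersections. Every $\mathcal T(\tau)$ is a nonempty tree, so there is a marked map $C\to\mathcal T$. Since $\dim\mathcal T\le1$, there is a marked map $\mathcal T\to Q$.

(b) For $n\ge2$ all obstructions vanish by Lemma 1(c). If $r(K)\le1$, then $K$ has no missing face with three or more vertices and no induced cycle of length at least four. So (a) covers $n=1$. If $n=0$, then $K$ is a simplex, and we take a constant map into $Q(V)$.

(c) Choose a marked map on the $n$-skeleton of $C_L$. Its obstruction class in $H^{n+1}(L;\pi_nQ(-))$ restricts to zero on $K$, because $n+1>\rho(K)$. We therefore obtain a marked map on the $(n+1)$-skeleton of $C_K$. The higher obstructions vanish by Lemma 1(c). ∎

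Any two marked maps $f,f':U\to C$ are markedly homotopic, since both are linearly homotopic to their coordinatewise minimum. Define a marked space containing $C$ by
$$R=\{y\in[0,2]^V:\{i:0<y_i<2\}\in K\},\qquad R(\tau)=\{y\in R:y_i\ge1\text{ for }i\in\tau\}.$$

Call a marked space $U$ *good* if it has a marked map to $C$ which is markedly homotopic in $R$ to the constant map at $\mathbf 2=(2,\dots,2)$. By the preceding remark, the choice of map to $C$ is irrelevant. A space with a marked map to a good space is good. So is a disjoint union of good spaces.

**Lemma 3.** *If $C$ is covered by $n+1$ good open sets, then $\operatorname{cat}Z\le n$.*

*Proof.* Write $CA_i=([0,1]\times A_i)/(1\times A_i)$. Then $Z$ is the quotient of $C\times\prod A_i$ which forgets $a_i$ when $x_i=1$. Let $\pi:Z\to C$ be the projection. Define $\Phi:R\times\prod A_i\to Z$ by
$$\Phi(y,a)_i=\begin{cases}[y_i,a_i],&y_i\le1,\\ [2-y_i,*],&y_i\ge1.\end{cases}$$
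Let $h_t:U\to R$ be a marked homotopy from the inclusion of an open set $U\subset C$ to $\mathbf 2$. The formula $[x,a]\mapsto\Phi(h_t(x),a)$ is well defined, because $x_i=1$ implies $h_t(x)_i\ge1$. It contracts $\pi^{-1}(U)$ in $Z$. ∎

Let $D$ be the discrete set of faces of $L$. Mark it by $D(\tau)=\{\kappa\in L:\kappa\supset\tau\}$, which is nonempty for every $\tau\in L$.

**Lemma 4.** *If $Y$ is a labelled complex of dimension at most $q$, then $Y\times D$ is good.*

*Proof.* Fix $\kappa\in L$. The space $Y\times\{\kappa\}$ is the labelled complex obtained from $Y$ by intersecting all labels with $\kappa$. It has a marked map to
$$C_{K_\kappa}\subset R^\kappa:=\{y\in R:y_i=0\text{ for }i\notin\kappa\},$$
because the spaces $C_{K_\kappa}(\tau)$, $\tau\in K_\kappa$, are contractible.

For $\tau\in K_\kappa$, raising the coordinates in $\tau$ to 2 deforms $R^\kappa(\tau)$ onto a subcomplex of the cube $[0,2]^{\kappa\setminus\tau}$. Since $\operatorname{sk}_qK=\operatorname{sk}_qL$, this subcomplex contains the $(q+1)$-skeleton of the cube. So $R^\kappa(\tau)$ is $q$-connected.

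Our map is therefore markedly homotopic to the constant map at $2\cdot1_\kappa$. Now raise the remaining coordinates to 2, one at a time. ∎

**Proposition 5.** *Let $0\le k\le r$, and suppose there is a marked map from $C$ to the $(k+1)$-fold join $D^{*(k+1)}$. Then $\operatorname{cat}Z\le k+t$, where $t=\lfloor(r-k)/(q+1)\rfloor$.*

*Proof.* We construct two covers whose pairwise intersections are good, and then merge them.

*Step 1.* Put $\overline N=C\times D$ and $N=C^{(q)}\times D$, where superscripts in parentheses denote skeleta. The given map $x\mapsto\sum_{a=0}^k\lambda_a\kappa_a$ lifts to the marked map
$$g:C\to\overline N^{*(k+1)},\qquad x\mapsto\sum\lambda_a\,(x,\kappa_a).$$

The pair $(\overline N(\tau)^{*(k+1)},N(\tau)^{*(k+1)})$ is $(k+q)$-connected. This is clear for $k=0$. For $k\ge1$, enlarge one join factor at a time and use $X*Y\simeq\Sigma X\wedge Y$. The join of the other $k$ factors is nonempty and $(k-2)$-connected, and $\overline N(\tau)\setminus N(\tau)$ has only cells of dimension at least $q+1$. So up to homotopy each step adds cells of dimension at least $1+(q+1)+(k-1)$.

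After a marked homotopy, $g$ therefore sends $C^{(k+q)}$ into $N^{*(k+1)}$.

In the barycentric subdivision of $C$, let $\mu(x)$ be the total weight of $x$ on barycentres of cubes of dimension at most $k+q$. Rescale these weights to have total $\min(2\mu,1)$, and rescale the other weights to compensate. This defines a self-map of $C$ preserving all closed simplices, so it is marked. After precomposing with it, $g$ sends the open neighbourhood $W_0=\{\mu>1/2\}$ of $C^{(k+q)}$ into $N^{*(k+1)}$.

Let $U_a\subset C$ be the open set where the $a$-th join weight of $g$ is positive. The sets $U_0,\dots,U_k$ cover $C$. The $a$-th join coordinate gives marked maps $U_a\to D$ and $U_a\cap W_0\to N$. By Lemma 4, $U_a\cap W_0$ is good.

*Step 2.* Split the integers $k+q+1,\dots,r$ into $t$ blocks of size at most $q+1$. For $1\le b\le t$, let $Y_b$ be the subcomplex of the barycentric subdivision spanned by the barycentres of cubes whose dimension lies in block $b$. Then $\dim Y_b\le q$.

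The open star $W_b$ of $Y_b$ has a marked retraction to $Y_b$. So $U_a\cap W_b$ has a marked map to $Y_b\times D$ and is good.

The sets $W_0,\dots,W_t$ cover $C^{(r)}$. Each $C^{(r)}(\tau)$ is $(r-1)$-connected, so Lemma 2(b) gives a marked map $C\to C^{(r)}$. Pulling back along it gives open covers $U'_0,\dots,U'_k$ and $W'_0,\dots,W'_t$ of $C$ with every $U'_a\cap W'_b$ good.

*Step 3.* We use the standard argument for the product inequality [CLOT]. Take partitions of unity $(\alpha_a)$ and $(\beta_b)$ subordinate to the two covers. For nonempty index sets $I,J$, let $O_{I,J}$ be the open set where
$$\min_{(a,b)\in I\times J}\alpha_a\beta_b>\max_{(a,b)\notin I\times J}\alpha_a\beta_b ,$$
an empty maximum being 0. These sets are good and cover $C$.

If $O_{I,J}$ meets $O_{I',J'}$, then one of $I\times J$ and $I'\times J'$ contains the other. So the sets with a fixed value of $|I|+|J|$ are disjoint, and their union is good. There are $k+t+1$ such values. Apply Lemma 3. ∎

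**The upper bound in Theorem A(1).** The space $D(\tau)^{*(s+1)}$ is $(s-1)$-connected for every $\tau\in L$. If $s=r(K)$, apply Lemma 2(b) to $K$. If $s=r(L)$, apply it to $L$ and restrict to $C_K$. Then use Proposition 5 with $k=s$.

**If $\rho(K)<r$, then $\operatorname{cat}Z<r$.** Here $K$ is not flag, so $r\ge2$. By Proposition 5 with $k=r-1$, it suffices to find a marked map $C\to D^{*r}$.

For $r\ge3$, use Lemma 2(c). For $r=2$, an induced cycle of length at least four would be a full subcomplex of both $K$ and $L$, and (2) would give $\rho(K)\ge2$. So the 1-skeleton is chordal, and Lemma 2(a) applies to $L$.

## 4. The lower bound

We use normalised singular chains and cochains over $\mathbb Z$, with $dx=x\circ\partial$ and the Alexander–Whitney product. Modules are right dg modules.

**Lemma 6.** *Let $Z$ be a pointed path-connected space and $C^*(Z)\to B$ a quasi-isomorphism of augmented dg algebras. Let*
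$$M_0\xrightarrow{\varphi_1}M_1\to\cdots\xrightarrow{\varphi_n}M_n$$
*be chain maps, of any degrees, between semifree $B$-modules, with $\varphi_j\otimes_B\mathbb Z=0$ for all $j$. If the composite is nonzero on cohomology, then $\operatorname{cat}Z\ge n$.*

*Proof.* Extension of scalars along a quasi-isomorphism is an equivalence of derived categories. So we may take $B=C^*(Z)$, assuming now that each $\varphi_j\otimes_B\mathbb Z$ is zero in the derived category.

Suppose that open sets $U_1,\dots,U_n$, each contractible in $Z$, cover $Z$. A contraction of $U_j$ to the base point gives an algebra map $B\to C^*(U_j\times[0,1])$. Restriction to either end of the cylinder is a quasi-isomorphism, and at one end the composite factors through the augmentation. Hence $\varphi_j\otimes_BC^*(U_j)$ is zero in the derived category.

Put $I_j=C^*(Z,U_j)$. It follows that $M_{j-1}\to M_j/M_jI_j$ is null-homotopic. Lifting the homotopy, we may assume that $\varphi_j$ has image in $M_jI_j$.

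The composite then has image in $M_nI$, where $I=\bigcap I_j$. The ideal $I$ is acyclic by the theorem on small simplices. Since $M_n$ is semifree, $M_nI\cong M_n\otimes_BI$ is acyclic too. This is a contradiction. ∎

### A Koszul complex

Let $\mathcal C\subset\bigotimes_iC_*(CA_i)$ be the sum, over $\sigma\in K$, of the tensor products with factors $C_*(CA_i)$ for $i\in\sigma$ and $C_*(A_i)$ otherwise. The shuffle map $\mathcal C\to C_*(Z)$ is a map of coalgebras [EM, §17]. It is a quasi-isomorphism by the Eilenberg–Zilber theorem and Mayer–Vietoris. So Lemma 6 applies to $B=\operatorname{Hom}(\mathcal C,\mathbb Z)$.

Put $E_i=C^*(CA_i)$ and $E=\bigotimes E_i$. There is a natural algebra map $E\to B$.

By the hypothesis on $A_i$, there are a reduced cycle $a_i$ of $A_i$, of some degree $k_i\ge0$, and a cocycle on $A_i$ taking the value 1 on it. Extend this cocycle to a cochain $b_i\in E_i$ and put $c_i=db_i$. Then $c_i$ vanishes on $A_i$. Consequently $c_ic_j=0$ in $B$ whenever $\{i,j\}\notin K$.

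Let $z_i$ be the cone on $a_i$, with the cone point as first vertex, so that $\partial z_i=a_i$. Define a 0-chain $p_i$ by $y(p_i)=(c_iy)(z_i)$ for all $y\in E_i$. It is a combination of last vertices of simplices of $z_i$, so it lies in $A_i$. Its augmentation is $c_i(z_i)=1$.

Let $T_i=E_i\oplus\xi_iE_i$, with $\deg\xi_i=k_i$ and $d\xi_i=c_i$. Put
$$T=\Big(\bigotimes_iT_i\Big)\otimes_EB=\bigoplus_{I\subset V}\xi_IB .$$
Its differential is $d_0+\sum_{i\in V}d_i$. Here $d_0$ preserves $I$. For $i\in I$, the map $d_i:\xi_IB\to\xi_{I\setminus i}B$ is multiplication by $\pm c_i$, and $d_i$ vanishes on the other summands. These operators anticommute and have square zero. Moreover,
$$d_id_j=0\quad\text{if }\{i,j\}\notin K.\tag{4}$$

Let $e_0,e_1,e$ be the basis of the cellular cochains of $[0,1]$, with $\delta e_1=e=-\delta e_0$. Define a map of degree $-k_i$ on $T_i$ by
$$\theta_i(x+\xi_iy)=-x(a_i)\,e_0+y(p_i)\,e_1+x(z_i)\,e .$$
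It commutes with the differentials, since $\theta_i(dx)=x(a_i)e$ and $\theta_i(d(\xi_iy))=y(p_i)e$. It sends the cocycle $\xi_i-b_i$ to $e_0+e_1=1$.

Shift the targets so that the $\theta_i$ have degree zero, and take their tensor product. Identify its target with the shifted cellular cochains of $[0,1]^V$, and restrict to $C$. The image of $\xi_Ix$ is supported on cubes of the form $(\sigma,I)$. Its value on such a cube is $\pm x(\bigotimes w_i)$, where $w_i=z_i$ for $i\in\sigma$, $w_i=p_i$ for $i\in I$, and $w_i=a_i$ otherwise.

These tensors lie in $\mathcal C$, so the same formula defines a map $\theta:T\to C^*(K;\mathbb Z)$ to the complex (3) of the constant diagram. It is still a chain map, because on any finite set of chains an element of $B$ agrees with an element of $E$. The cocycle $\zeta=\bigotimes(\xi_i-b_i)$ satisfies $\theta\zeta=1$.

Write (3) as $\delta=\delta_0+\sum_i\delta_i$, where $\delta_i$ is the term involving $\tau\cup i$. Comparing the gradings by subsets gives
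$$\theta d_0=\delta_0\theta,\qquad\theta d_i=\delta_i\theta.\tag{5}$$

### Twisting by a diagram

For $I\subset V$, let $\mathcal W(I)$ be the set of words using each letter of $I$ exactly once, modulo swapping consecutive letters that span an edge of $K$. Let $\operatorname{In}(w)$ be the set of letters that can be moved to the front of $w$. Three properties are immediate:

- The set $\operatorname{In}(w)$ is a clique, and so a face of $L$.
- For $i\notin I$ we have $\operatorname{In}(w)\subset\operatorname{In}(wi)$.
- For $\tau\in L$, the set $\mathcal W(\tau)$ has a single element $w_\tau$, and $\operatorname{In}(w_\tau)=\tau$.

For a diagram $M$ on $L$, put
$$F_I(M)=\prod_{w\in\mathcal W(I)}M(\operatorname{In}w).$$
For $i\notin I$, define $u_i:F_{I\cup i}(M)\to F_I(M)$ by $(u_if)(w)=f(wi)|_{\operatorname{In}w}$. Then $u_iu_j=u_ju_i$ whenever $\{i,j\}\in K$. Define
$$T(M)=\bigoplus_I\xi_IB\otimes F_I(M),\qquad d_M=d_0\otimes1+\sum_id_i\otimes u_i .$$
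By (4),
$$d_M^2=\sum_{i<j}d_id_j\otimes(u_iu_j-u_ju_i)=0.$$
The functor $M\mapsto T(M)$ is exact. If $M$ has finitely generated free values, then $T(M)$ is semifree, as one sees by filtering by $|I|$.

Define $\Theta:T(M)\to C^*(K;M)$ as follows. For $x\in\xi_IB$ and $f\in F_I(M)$, put
$$\Theta(x\otimes f)(\sigma,\tau)=\begin{cases}(\theta x)(\sigma,\tau)\,f(w_\tau),&I=\tau,\\0,&I\ne\tau.\end{cases}$$
This is natural in $M$. It is a chain map by (5), because $w_\tau i=w_{\tau\cup i}$ whenever $(\sigma,\tau)$ is a cube of $C$ and $i\in\sigma$.

Tensoring the components of $\zeta$ with the constant functions 1 gives a cocycle $\hat\zeta\in T(\mathbb Z)$ with $\Theta\hat\zeta=1$.

### Proof that $\operatorname{cat}Z\ge\rho(K)$

Let $n=\rho(K)\ge1$. Break the resolution $P_*$ of Section 2, for the complex $L$, into short exact sequences
$$0\to\Omega^{j+1}\to P_j\to\Omega^j\to0,\qquad\Omega^0=\mathbb Z .$$
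All these diagrams have finitely generated free values.

Applying $n$ connecting homomorphisms to $1$ gives a class $\beta\in H^n(L;\Omega^n)$. Every class in any $H^n(L;M)$ is the image of $\beta$ under a map $\Omega^n\to M$. By the definition of $\rho$, the restriction $\beta|_K$ is nonzero.

Now apply $T(-)$ to the sequences. Choose additive sections $\gamma:F_I(\Omega^j)\to F_I(P_j)$. The connecting homomorphism is induced by the $B$-linear chain map
$$\varphi_{j+1}=\sum_id_i\otimes(u_i\gamma-\gamma u_i):T(\Omega^j)\to T(\Omega^{j+1})$$
of degree one. Since every $c_i$ has positive degree, $\varphi_{j+1}\otimes_B\mathbb Z=0$.

By naturality of $\Theta$, the class of $\varphi_n\cdots\varphi_1\hat\zeta$ maps to $\pm\beta|_K\ne0$. Lemma 6 gives $\operatorname{cat}Z\ge n$.

Together with Section 3, this proves parts 1 and 2 of Theorem A. Part 3 follows because $\rho(K)=r(K)$ for flag $K$. ∎

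## 5. Proofs of the Corollary and Theorem B

**Corollary, part 1.** Here $r(K)=d+1$. For a diagram $M$ on $L$, the group $C^{d+1}(K;M)$ is a sum of copies of $M(\varnothing)$, one for each facet.

The coboundaries coming from the $d$-cubes $(\sigma',\varnothing)$ identify all these copies up to sign. The resulting quotient is $M(\varnothing)$ if $K$ is orientable, and $M(\varnothing)/2$ otherwise. The remaining $d$-cubes have the form $(\sigma\setminus i,\{i\})$. Their coboundaries kill the images of the groups $M(\{i\})$.

Put $G=M(\varnothing)/\sum_i\operatorname{im}M(\{i\})$. We have shown that the quotient map $M\to G_V$ induces an isomorphism on $H^{d+1}(K;-)$. By Lemma 1(a), $\rho(K)=d+1$ if and only if $\widetilde H^d(L;G)\to\widetilde H^d(K;G)$ is nonzero for some abelian group $G$.

If $K$ is orientable, this map is evaluation on $[K]$. It is nonzero for some $G$ exactly when $[K]\ne0$ in $H_d(L;\mathbb Z)$, as one sees by taking $G=H_d(L;\mathbb Z)$. Otherwise its target is $G/2G$, so it suffices to test $G=\mathbb Z/2$. Apply Theorem A(2). ∎

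**Corollary, part 2.** Put $n=\min\{j+1,r(L)\}$ and take $q=j$. We have $r(K)\le j+1$ and $s\ge1$, so Theorem A gives $\operatorname{cat}Z\le s\le n$.

Links in a flag complex are full subcomplexes. So by Lemma 1(b), deleting a vertex from a flag complex lowers $r$ by at most one. Hence $\widetilde H^{n-1}(L_J;\mathbb Z)\ne0$ for some $J$. Restriction to the $j$-skeleton is injective in degrees at most $j$, and (2) gives $\rho(K)\ge n$. ∎

**Theorem B.** Put $\mathbb T=(S^1)^V$. The orbit map $\Phi(0,-):\mathbb T\to\mathcal Z_K$ is null-homotopic, because $R$ is connected. Since $\mathcal Z_K$ is path-connected, every orbit map is null-homotopic.

Consider the principal bundle $\mathcal Z_K\to\mathcal Z_K/H$. The preimage of an open set that is contractible in the base deforms into a fibre. The inclusion of a fibre factors through an orbit map. This proves the first inequality.

For the second, let $D_K$ be the discrete set of faces of $K$, marked in the same way as $D$. Lemma 2(b) gives a marked map $C\to D_K^{*(r+1)}$. So $C$ is covered by $r+1$ open sets, each with a marked map to $D_K$. Each of them is a disjoint union of open pieces indexed by faces $\sigma\in K$, and on the piece indexed by $\sigma$ the constant map at $1_\sigma$ is marked.

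The inclusion of that piece is therefore markedly homotopic in $C$ to this constant map. The homotopy lifts equivariantly to $\mathcal Z_K=(C\times\mathbb T)/{\sim}$. Hence the preimage of the piece in $\mathcal Z_K/H$ deforms into the orbit $\mathbb T/((S^1)^\sigma H)$.

Since $(S^1)^\sigma H$ is a subtorus, the projection from $\mathbb T$ onto this orbit has a continuous section. The inclusion of the orbit thus factors through an orbit map $\mathbb T\to\mathcal Z_K$, and is null-homotopic. So $\operatorname{cat}(\mathcal Z_K/H)\le r$. ∎

## 6. Cup-length: proof of Theorem C

We use the standard description of the cohomology ring [BP, Theorem 4.5.8]. For a commutative ring $\Bbbk$,
$$H^*(\mathcal Z_K;\Bbbk)=\bigoplus_J\widetilde H^{*-|J|-1}(K_J;\Bbbk).$$
Products of classes with overlapping supports vanish. For disjoint supports, the product is induced by the inclusion $K_{I\cup J}\subset K_I*K_J$.

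Fix $d\ge6$. We add edges to a flag triangulation of the $d$-torus. The new edges will preserve the cohomology of all full subcomplexes in degrees at least $d$, but will kill all products of length $d+1$.

### Construction

Let $S$ be the barycentric subdivision of the standard cubulation of $(\mathbb R/N\mathbb Z)^d$, with $N$ large. It is flag, and its vertex degrees are bounded independently of $N$.

Let $V$ be its vertex set, let $X\subset V$ be the set of the $m=N^d$ lattice points, and let $Y=V\setminus X$. No edge of $S$ lies in $X$, and each facet $\sigma$ has exactly one vertex $x(\sigma)$ in $X$.

By greedy colouring, assign to each facet one of $b$ *types*, with $b$ independent of $N$, so that distinct facets of the same type are disjoint and joined by no edge.

Put $h=\lceil\sqrt m\,\rceil$. For large $N$ there are a graph $\Gamma$ on $X$ and an assignment of types to the points of $X$ with the following properties:

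1. The ends of each edge of $\Gamma$ are at distance at least 4 in the 1-skeleton of $S$.
2. The graph $\Gamma$ has no 6-clique.
3. Any two disjoint $h$-subsets of $X$ are joined by an edge of $\Gamma$.
4. Every $x\in X$ has more than $(d+1)h$ neighbours in $\Gamma$ of each type.

To see this, choose the types uniformly and independently, and include each pair allowed by property 1 independently with probability $p=m^{-0.45}$. The expected number of 6-cliques is at most $m^6p^{15}\to0$. Property 3 fails with probability at most
$$m^{2h}\exp\big(-ph(h-O(1))\big)\to0 .$$
Each of the $bm$ counts in property 4 is binomial with mean $(1-o(1))m^{0.55}/b$. Chernoff's bound shows that property 4 holds with probability tending to one.

For $w\in X$, the *pieces* of $w$ are the following subsets of $Y$:

- the set of neighbours of $w$ in $S$;
- the cliques $\sigma\setminus X$, where $\sigma$ is a facet of the same type as $w$ and $x(\sigma)$ is adjacent to $w$ in $\Gamma$.

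By property 1 and the choice of facet types, distinct pieces of $w$ are disjoint and joined by no edge of $S$.

Enlarge the 1-skeleton of $S$ in two stages. First join every $w\in X$ to all vertices of its pieces. Then add the edges of $\Gamma$. Let $K$ be the clique complex of the resulting graph. No edges are added inside $Y$. By property 4,

$$\text{the vertices of each facet of $S$ have more than $(d+1)h$ common neighbours in $X$.}\tag{6}$$

### Cohomology in high degrees

**Lemma 7.** *For all $J\subset V$, all $j\ge6$ and all coefficients, the restriction $H^j(K_J)\to H^j(S_J)$ is an isomorphism.*

*Proof.* Add the edges one at a time, in the order of the two stages, taking clique complexes throughout. When an edge $e$ is added, let $\Lambda$ be the clique complex on the current common neighbours of its ends. The new simplices are the sets $e\cup\lambda$ with $\lambda\in\Lambda$.

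On the vertex set $J$, the relative cohomology of this step in degree $j$ is $\widetilde H^{j-2}(\Lambda_J)$ if $e\subset J$, and is zero otherwise. So it suffices to show that $r(\Lambda)\le4$.

In the first stage, $e=\{w,y\}$ with $y$ in a piece $\sigma\setminus X$ of $w$. All common neighbours lie in that piece, so $r(\Lambda)=0$.

In the second stage, $e=\{w,w'\}$ is an edge of $\Gamma$. Each component of $\Lambda_Y$ lies in one piece of $w$ and in one piece of $w'$. By property 1, these are not both neighbour sets in $S$, so one of them is a clique. Thus $\Lambda_Y$ is a disjoint union of simplices, and $r(\Lambda_Y)\le1$. By property 2, the faces of $\Lambda_X$ have at most three vertices.

Finally, if the faces of $\Lambda_X$ have at most $c$ vertices, then $r(\Lambda)\le c+r(\Lambda_Y)$. This follows from Lemma 1(b) by induction on the number of vertices in $X$. Indeed, passing to the link of such a vertex lowers $c$ by one and replaces $\Lambda_Y$ by a full subcomplex. Hence $r(\Lambda)\le4$. ∎

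It follows that $H^j(K_J)=0$ for $j>d$, that $H^d(K_J)=0$ for $J\ne V$, and that $H^d(K)\cong H^d(S)$. Thus $r(K)=d+1$, and Theorem A gives $\operatorname{cat}\mathcal Z_K=d+1$.

### Products of length $d+1$ vanish

Suppose that some product of $d+1$ classes of positive degree is nonzero. We may take the factors in groups $\widetilde H^{j_i}(K_{J_i};\Bbbk)$, $0\le i\le d$, with the $J_i$ nonempty and disjoint. The product lies in degree $d+\sum j_i$ of the cohomology of $K_{\bigcup J_i}$. So all $j_i$ are zero, and the $J_i$ partition $V$.

By multilinearity, we may assume that the $i$-th factor is the class of the indicator function of a set $P_i$, where $J_i=P_i\sqcup P_i'$ and no edge of $K$ joins $P_i$ to $P_i'$. By property 3, one of these two sets has fewer than $h$ points in $X$. Exchanging them only changes the sign of the reduced class. So we may assume $|P_i\cap X|<h$ for all $i$.

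The product is represented by a cochain supported on the $d$-simplices with one vertex in each $P_i$. Suppose that a facet $\sigma$ of $S$ is such a simplex. Any common neighbour of its vertices lies in some $J_i$ and is adjacent to a point of $P_i$, so it lies in $P_i$. There are therefore fewer than $(d+1)h$ common neighbours in $X$, contradicting (6).

Hence the product restricts to zero on $S$, and it is zero by Lemma 7. This proves the first assertion of Theorem C, with $n=d+1$.

For the second assertion, take $d=6$ and form the $t$-fold join of $K$. It is flag, and the Künneth formula gives $r(K^{*t})=7t$. Its moment-angle complex is $(\mathcal Z_K)^t$, whose cup-length over any field is at most $6t$. ∎

## 7. A remark on surfaces

In positive genus, part 1 of the Corollary disagrees with Proposition 1.3(iii) in the arXiv version of [BG]. That statement gives cup-length and category 3 for every oriented surface with a chordless cycle of length at least four. The following example checks the disagreement independently of Theorem A.

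Take the torus $K$ on $\mathbb Z/12$ with facets $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. It has the chordless cycle $0,3,6,9$. Its flagification $L$ is the solid torus with facets $\{i,i+1,i+2,i+3\}$.

A nonzero product of three positive-degree classes would be a product of $\widetilde H^0$-classes landing in $H^2(K)$. Such classes extend to $L$, and $H^2(L)=0$. So the cup-length is at most 2. Theorem A gives $\operatorname{cat}\mathcal Z_K=2$.
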